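\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Down}{\mathsf{P}^{\vee}}
\newcommand{\Up}{\mathsf{P}^{\wedge}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\I}{\mathsf{I}}

\title{A Short Analysis of Higher Order Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alev and Lau bounded the spectral gap of the down-up walk on a pure simplicial
complex in terms of the product of the spectral gaps of its links. We give a
short proof of their theorem, for all weighted complexes and with the same
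constant. The proof averages one test function down the levels of the complex
and compares its Rayleigh quotients on consecutive levels by a least-squares
estimate. The same estimate bounds the rest of the spectrum.
\end{abstract}

\section{Introduction}

Let $X$ be a pure $d$-dimensional simplicial complex, and let $\Pi$ be a
probability distribution that gives positive weight to each maximal face. Write
$X(k)$ for the set of faces with $k+1$ vertices, and $\Pi_k$ for the law of a
uniformly random $k$-dimensional subface of a sample from $\Pi$. The following
two walks on $X(k)$ have stationary distribution $\Pi_k$.
\begin{itemize}
\item \textsc{Down-Up Walk} $\Down_k$: Discard a uniformly random vertex of the
current face. Then move to a $k$-face containing the remainder, chosen in
proportion to $\Pi_k$.
\item \textsc{Up-Down Walk} $\Up_k$: Move to a $(k+1)$-face containing the
current face, chosen in proportion to $\Pi_{k+1}$. Then discard a uniformly
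random vertex.
\end{itemize}
We study the second eigenvalue of these walks, which controls their mixing
times.

\subsubsection*{Alev-Lau Theorem}

A face $\alpha\in X(j)$ with $-1\le j\le d-2$ has a link graph $G_\alpha$. Its
vertices are the $x\notin\alpha$ with $\alpha\cup\{x\}\in X$, and distinct
vertices $x,y$ are joined with weight $\Pi_{j+2}(\alpha\cup\{x,y\})$. Let
$\M_\alpha$ be the random walk matrix of $G_\alpha$, and put
\[
\gamma_j=\max_{\alpha\in X(j)}\lambda_2(\M_\alpha).
\]
Improving on \cite{KM17,DK17,KO18}, Alev and Lau proved the following bound. It
is the starting point of the spectral independence method \cite{ALO20}.

\begin{theorem}[{\cite[Theorems 1.5 and 3.1]{AL20}}]\label{t:main}
Let $(X,\Pi)$ be a pure $d$-dimensional weighted simplicial complex, and let
$0\le k\le d$. Then\footnote{We assume $|X(k)|\ge2$, so that
$\lambda_2(\Down_k)$ exists, and we read $\lambda_2=0$ for the $1\times1$ matrix
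$\Up_{-1}$. The excluded case, where $X$ is a single simplex and $k=d$, is
covered by Theorem~\ref{t:general}.}
\[
\lambda_2(\Down_k)=\lambda_2(\Up_{k-1})
\le 1-\frac{1}{k+1}\prod_{j=-1}^{k-2}(1-\gamma_j).
\]
\end{theorem}

\subsubsection*{The Operator Proof}

The proof in \cite{AL20} introduces a third walk, the non-lazy up-down walk.
Three decompositions over the links give a positive semidefinite comparison
between this walk and the down-up walk. An induction then converts the
comparison into an eigenvalue inequality, restores the laziness, and climbs one
level using the fact that $\Up_{j-1}$ and $\Down_j$ share their non-zero
spectrum.

\subsubsection*{The Variance Conservation Proof}

The simplest earlier proof that we know reveals the vertices of a random
$k$-face one at a time. Versions of it appear in work of Chen and Eldan
\cite{CE22}, Liu \cite{Liu23}, Alev and Rao \cite{AR24}, and Hayakawa
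\cite{Hay26}. It has two layers. The inner layer bounds, for all functions on
the maximal faces of a link, the fraction of the variance explained by one
vertex. This is the second eigenvalue of an auxiliary walk that keeps one vertex
and resamples the others, and a duality argument expresses it through
$\lambda_2(\M_\alpha)$. The outer layer chains these bounds using the law of
total variance.

\subsection{Main Result}

We prove Theorem~\ref{t:main} from one inequality between three numbers. Given
$f:X(k)\to\R$, let $f_j(\alpha)$ be the $\Pi_k$-weighted average of $f$ over the
$k$-faces containing $\alpha\in X(j)$. Put
\[
s_j=\|f_j\|_{\Pi_j}^2
\qquad\text{and}\qquad
N_j=(j+1)\Bigl(1-\frac{s_{j-1}}{s_j}\Bigr).
\]
We call $N_j$ the \emph{frequency} of $f$ at level $j$. We show in
Lemma~\ref{l:key} that
\[
N_j\ge(1-\gamma_{j-2})\,N_{j-1}.
\]
A generic mean-zero function has $N_0=1$, and $1-N_k/(k+1)$ is its Rayleigh
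quotient for $\Down_k$. So the theorem follows by multiplying these
inequalities. We make a few remarks on the proof.

\begin{enumerate}
\item It needs no auxiliary walk, no operator inequality and no transfer of
eigenvalues between walks. The hypothesis on the links is applied directly to
the function at hand. The only other inequality is that a square is
non-negative, and the only optimization is over one real number per level.

\item The two estimates in the proof are not new in isolation. The first is
Garland's averaging over links \cite{Gar73}, and amounts to the key lemma of
\cite{AL20} evaluated at one vector. We prove it from the definitions. The
second is the argument behind the Johnson bound in coding theory \cite{Joh62},
and does for one function what duality does for operators. What we have not
found in the literature is their combination into an almost monotone quantity.

\item Most of the machinery of the operator proof disappears. The saving over
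the variance conservation proof, which is already short, is more modest: its
inner layer is no longer needed as a separate statement.

\item The inequality holds for each function separately, so it also bounds the
other eigenvalues without a second induction (Theorem~\ref{t:general}).
\end{enumerate}

\subsection{Related Work}

\subsubsection*{Local-to-Global Arguments}

The sequence $(s_j)$ was studied by Guo and Mousa \cite{GM20} and by Chen, Liu
and Vigoda \cite{CLV21}, whose argument is the closest to ours in form. They
work inside links truncated to dimension one, and obtain a recursion with the
factor $(1-\gamma_j)/(1+\gamma_j)$. Their method extends to entropy, but it does
not recover Theorem~\ref{t:main} in general \cite[Section 3.1]{GM20}. Our step
at level $j$ instead uses all $j+1$ faces in the boundary of a $j$-face.

Gotlib and Kaufman \cite{GK22} refine Theorem~\ref{t:main} for functions
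orthogonal to the lower levels. Chen and Liu \cite{CL26} give a short
Bochner-type proof of the bound obtained by combining Theorem~\ref{t:main} with
Oppenheim's theorem \cite{Opp18}. Their proof uses only the top links, and does
not give the product bound. The recursion in the variance conservation proof was
used earlier for the Kac walk by Carlen, Carvalho and Loss \cite{CCL03}.

\subsubsection*{Frequency Functions}

The name of $N_j$ is borrowed from Almgren \cite{Alm79}. If $H(r)$ is the mean
square of a harmonic function on the sphere of radius $r$, then its frequency
$rH'(r)/2H(r)$ is non-decreasing, by the Cauchy-Schwarz inequality. See
\cite{LM15} for related results on lattices. As in that setting, the frequency
measures degree. On the complex whose maximal faces are the points of the
uniform Boolean cube, a Fourier character of degree $\ell\ge1$ has
$s_j\propto\binom{j+1}{\ell}$, and so $N_j=\ell$ whenever $s_j>0$.

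\section{Preliminaries}

\subsection{Linear Algebra}

For a distribution $\pi$ we write $\langle f,g\rangle_\pi=\E_\pi[fg]$. If $\M$
is a Markov chain that is reversible with respect to $\pi$, then $\lambda_2(\M)$
is the maximum of $\langle f,\M f\rangle_\pi/\|f\|_\pi^2$ over non-zero $f$ of
mean zero. The usual restatement of this formula is as follows.

\begin{fact}[Poincar\'e Inequality]\label{f:poincare}
Let $x\sim\pi$ and $y\sim\M(x,\cdot)$. For every function $h$,
\[
\tfrac12\E\bigl(h(x)-h(y)\bigr)^2=\langle h,(\I-\M)h\rangle_\pi
\ge(1-\lambda_2(\M))\Var h(x).
\]
\end{fact}

\begin{fact}[Lagrange's Identity]\label{f:lagrange}
For real numbers $y_0,\dots,y_j$,
\[
\sum_{a<b}(y_a-y_b)^2=(j+1)\sum_a y_a^2-\Bigl(\sum_a y_a\Bigr)^2
\le(j+1)\sum_a y_a^2 .
\]
\end{fact}

\subsection{Simplicial Complexes and Links}\label{ss:links}

Sample a maximal face from $\Pi$ and list its vertices in a uniformly random
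order $x_0,\dots,x_d$. This sequence is exchangeable, meaning that its law is
invariant under permutations. Put $\alpha_j=\{x_0,\dots,x_j\}$ and
$\alpha_{-1}=\emptyset$, so that $\alpha_j\sim\Pi_j$.

For $\alpha\in X(j)$ with $j\le d-2$ and distinct $x,y\notin\alpha$,
\[
\Pr[\alpha_j=\alpha,\ x_{j+1}=x,\ x_{j+2}=y]
=\frac{\Pi_{j+2}(\alpha\cup\{x,y\})}{(j+2)(j+3)} .
\]
Thus, given $\alpha_j=\alpha$, the pair $(x_{j+1},x_{j+2})$ is one step of
$\M_\alpha$ from its stationary distribution.

\subsection{Higher Order Random Walks}\label{ss:walks}

The down and up operators are the conditional expectations
\[
[\D_jg](\alpha)=\E[g(\alpha_j)\mid\alpha_{j-1}=\alpha],
\qquad
[\U_{j-1}h](\beta)=\E[h(\alpha_{j-1})\mid\alpha_j=\beta].
\]
They are adjoint, and the two walks are $\Down_k=\U_{k-1}\D_k$ and
$\Up_{k-1}=\D_k\U_{k-1}$. Both are therefore positive semidefinite, and they
have the same non-zero eigenvalues with multiplicity. This is the equality in
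Theorem~\ref{t:main}. It plays no part in bounding $\lambda_2(\Down_k)$.

Given $f:X(k)\to\R$, put $f_k=f$ and $f_{j-1}=\D_jf_j$. These are the averages
from the introduction. Write $F_j=f_j(\alpha_j)$ and $s_j=\E F_j^2$. Since
$\E[F_j\mid\alpha_{j-1}]=F_{j-1}$, we have
\begin{equation}\label{e:orth}
\E[F_jF_{j-1}]=s_{j-1}
\qquad\text{and}\qquad
\E(F_j-F_{j-1})^2=s_j-s_{j-1}.
\end{equation}
In particular $s_{-1}\le s_0\le\dots\le s_k$, where $s_{-1}=(\E f)^2$. Whenever
$j\ge0$ and $s_j>0$, we put $N_j=(j+1)(1-s_{j-1}/s_j)$. For $f\ne0$, adjointness
gives
\begin{equation}\label{e:rayleigh}
\frac{\langle f,\Down_kf\rangle_{\Pi_k}}{\|f\|_{\Pi_k}^2}
=\frac{s_{k-1}}{s_k}=1-\frac{N_k}{k+1}.
\end{equation}

\section{Eigenvalue Bounds}

Besides Theorem~\ref{t:main}, we prove the following bound on the whole
spectrum.

\begin{theorem}\label{t:general}
Let $-1\le r<k\le d$. Each of $\Down_k$ and $\Up_{k-1}$ has at most $|X(r)|$
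eigenvalues strictly above
\[
\theta=1-\frac{c}{k+1}\prod_{j=r}^{k-2}(1-\gamma_j),
\]
where $c=r+2$ if $\gamma_r,\dots,\gamma_{k-2}$ are all non-negative, and $c=1$
otherwise.
\end{theorem}

With $c=1$ this is \cite[Theorem 3.2]{AL20}. The induction there would also give
the factor $r+2$ if started from a sharper base case. We prove
Theorem~\ref{t:main} in Section~\ref{ss:main} and Theorem~\ref{t:general} in
Section~\ref{ss:general}.

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:main}

Both theorems rest on the following lemma.

\begin{lemma}\label{l:key}
Let $f:X(k)\to\R$ and $1\le j\le k$. If $s_{j-1}>0$, then
$N_j\ge(1-\gamma_{j-2})N_{j-1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} from Lemma~\ref{l:key}]
Let $f\ne0$ have mean zero, so that $s_{-1}=0$. If $s_0>0$, then $N_0=1$. Since
every $\gamma_j\le1$, the lemma gives $N_k\ge\prod_{j=-1}^{k-2}(1-\gamma_j)$. By
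\eqref{e:rayleigh}, this is the required bound on the Rayleigh quotient of $f$.

The case $s_0=0$ follows by continuity. Take a vertex $v$ lying in some but not
all $k$-faces, and let $g(\beta)=\mathbf 1[v\in\beta]-\Pr[v\in\alpha_k]$. Then
$g$ has mean zero and $g_0(\{v\})>0$. So the first case applies to
$f+\varepsilon g$, and we let $\varepsilon\to0$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{l:key}}

We evaluate $f_{j-1}$ on the $j+1$ faces in the boundary of $\alpha_j$.
Expansion of the links keeps these values apart, while their correlation with
$F_j$ keeps them together.

\begin{proof}
Let $Y_a=f_{j-1}(\alpha_j\setminus\{x_a\})$ for $0\le a\le j$, so that
$Y_j=F_{j-1}$. By exchangeability, every pair $(Y_a,F_j)$ is distributed as
$(F_{j-1},F_j)$, and $\Delta=\frac12\E(Y_a-Y_b)^2$ is the same for all $a\ne b$.

Condition on $\alpha_{j-2}=\alpha$ and put $h(x)=f_{j-1}(\alpha\cup\{x\})$. Then
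$Y_j=h(x_{j-1})$ and $Y_{j-1}=h(x_j)$, and both have conditional mean $F_{j-2}$.
By Section~\ref{ss:links}, the pair $(x_{j-1},x_j)$ is a stationary step of
$\M_\alpha$. Applying Fact~\ref{f:poincare}, averaging over $\alpha$ and using
\eqref{e:orth}, we get
\begin{equation}\label{e:lower}
j\Delta\ \ge\ (1-\gamma_{j-2})\,j\,\E(F_{j-1}-F_{j-2})^2
\ =\ (1-\gamma_{j-2})\,s_{j-1}N_{j-1}.
\end{equation}

Now apply Fact~\ref{f:lagrange} to $y_a=Y_a-tF_j$, where $t=s_{j-1}/s_j$. Taking
expectations, dividing by $j+1$ and using \eqref{e:orth}, we get
\begin{equation}\label{e:upper}
j\Delta\ \le\ (j+1)\,\E(F_{j-1}-tF_j)^2
\ =\ (j+1)\bigl(s_{j-1}-2ts_{j-1}+t^2s_j\bigr)
\ =\ s_{j-1}N_j .
\end{equation}
Compare \eqref{e:lower} with \eqref{e:upper} and divide by $s_{j-1}$.
\end{proof}

The least-squares choice of $t$ is what makes the constant exact. Taking $t=1$
would compare only the increments $s_j-s_{j-1}$, and summing those comparisons
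loses a factor of order $\log k$ even when all $\gamma_j=0$.

\subsection{Proof of Theorem~\ref{t:general}}\label{ss:general}

\begin{proof}
We first check that
\begin{equation}\label{e:start}
c\prod_{j=r}^{m-2}(1-\gamma_j)\le m+1
\qquad\text{for } r<m\le k.
\end{equation}
If $\gamma_r,\dots,\gamma_{k-2}$ are non-negative, the left side is at most
$r+2\le m+1$. Otherwise $c=1$. For $\alpha\in X(j)$ with $j\le m-2$, the matrix
$\M_\alpha$ has trace zero, top eigenvalue $1$ and at least $m-j$ rows. Hence
$\gamma_j\ge-1/(m-j-1)$, that is, $1-\gamma_j\le(m-j)/(m-j-1)$. These bounds
telescope to $m-r\le m+1$.

The functions $f:X(k)\to\R$ with $f_r=0$ form a subspace of codimension at most
$|X(r)|$. Let $f\ne0$ belong to it, and let $m$ be the first level with $s_m>0$.
Then $r<m\le k$ and $N_m=m+1$. By Lemma~\ref{l:key} and \eqref{e:start},
\[
N_k\ \ge\ (m+1)\prod_{j=m-1}^{k-2}(1-\gamma_j)
\ \ge\ c\prod_{j=r}^{k-2}(1-\gamma_j).
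\]
By \eqref{e:rayleigh}, the Rayleigh quotient of $f$ is at most $\theta$. So the
eigenvectors of $\Down_k$ with eigenvalue above $\theta$ span a space that meets
this subspace only in $0$, and that space has dimension at most $|X(r)|$.
Finally, $\theta\ge0$ by \eqref{e:start} with $m=k$, so the same count holds for
$\Up_{k-1}$ by Section~\ref{ss:walks}.
\end{proof}

\end{document}
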